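\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}

\title[A short convergence proof for a chemotaxis-fluid scheme]
{A short convergence proof for a time scheme for a chemotaxis-fluid model with potential consumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barbosa, Guill\'en-Gonz\'alez and Planas proved that a truncated backward Euler scheme for the three-dimensional chemotaxis-Navier-Stokes system with consumption $n^sc$, $s>1$, converges to a global weak solution whose energy is bounded uniformly in time. We give a short proof of this theorem for the same scheme. It rests on one energy inequality, valid for every $s>1$ and every truncation level. Solvability follows by continuation in the truncation level, and convergence by compactness of step functions. No relation between the time step and the approximation of the initial data is needed.
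\end{abstract}

\maketitle

\section{Introduction}

This note concerns a model for cells that swim in a viscous fluid towards a chemical which they consume. Such models go back to Keller and Segel \cite{KS} and, with the fluid, to Tuval et al.\ \cite{Tuval}; see \cite{LWsurvey} for a survey. In a bounded domain $\Omega\subset\mathbb R^3$ with boundary $\Gamma$ and outer normal $\eta$, the cell density $n$, the concentration $c$, the velocity $u$ and the pressure $P$ satisfy
\begin{equation}\label{system}
\left\{\ \begin{aligned}
&n_t+u\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c),\\
&c_t+u\cdot\nabla c=\Delta c-n^sc,\\
&u_t+u\cdot\nabla u+\nabla P=\Delta u+n\nabla\Phi,\qquad \nabla\cdot u=0,\\
&\partial_\eta n|_\Gamma=\partial_\eta c|_\Gamma=0,\quad u|_\Gamma=0,\qquad (n,c,u)(0)=(n^0,c^0,u^0).
\end{aligned}\right.
\end{equation}
The potential $\Phi\in W^{1,\infty}(\Omega)$ is given.

For $s=1$, the theory is built on a cancellation between the chemotaxis and consumption terms \cite{DLM,W12}. It was carried over to nonconvex domains in \cite{JWZ} and gave global weak solutions of \eqref{system} in \cite{W16}. Still for $s=1$, Shi, Wang and Yang recently obtained global classical solutions with a Stokes fluid in $\mathbb R^3$ \cite{SWY1} and without fluid in smooth bounded domains \cite{SWY2}.

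For $s>1$ and no fluid, Corr\^ea Vianna Filho and Guill\'en-Gonz\'alez constructed weak solutions \cite{CG} and a convergent time scheme \cite{GC}, using the variable $z=\sqrt{c+\alpha^2}$. Barbosa, Guill\'en-Gonz\'alez and Planas \cite{BGP} then designed a scheme for the full system \eqref{system} and proved its convergence.

Our aim is a simpler proof of the theorem of \cite{BGP}. The scheme, the energy and the treatment of the fluxes come from \cite{CG,GC,BGP}. The simplifications are the following.
\begin{enumerate}
\item[(i)] \emph{Solvability needs no energy estimate of its own.} Multiplication by $2z$ removes the quadratic gradient term from the discrete $z$-equation. We then lower the truncation level and the previous velocity to zero. Each intermediate problem is again the scheme, so the stability estimate bounds its solutions. The homotopy in \cite{BGP} changes the equations and requires a second, parameter-dependent energy argument.
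\item[(ii)] \emph{One energy inequality covers all $s>1$.} For $s<2$, the term $\norm{\nabla n^{s/2}}_{L^2}^2$ is discarded in \cite{BGP} and later replaced with the help of an auxiliary functional. We keep it by lower semicontinuity. The dissipation then dominates the energy, which gives the bound on $(0,\infty)$ at once.
\item[(iii)] \emph{Compactness is applied directly to step functions}, in the spirit of \cite{DJ}. This removes the energy estimates for increments and for affine interpolants, and with them the restrictions in \cite{BGP} that tie the time step to the initial data.
\end{enumerate}

Section~\ref{sec:main} states the theorem and the scheme, and Section~\ref{sec:prelim} proves three auxiliary lemmas. The energy inequality is derived in Section~\ref{sec:energy}. It yields solvability in Section~\ref{sec:exist} and convergence in Section~\ref{sec:limit}.

\section{Main theorem and the time discrete scheme}\label{sec:main}

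We fix $s>1$. Function spaces and integrals are over $\Omega$ unless otherwise indicated. We write $\norm{\cdot}_p$ for the $L^p$ norm, $Q_T=(0,T)\times\Omega$ and $H^2_N=\{v\in H^2:\partial_\eta v|_\Gamma=0\}$. The closures of $\mathcal V=\{v\in C_0^\infty(\Omega)^3:\nabla\cdot v=0\}$ in $L^2$, $H^1$ and $W^{1,p}$ are denoted by $H$, $V$ and $W^{1,p}_{0,\sigma}$.

As in \cite{BGP}, the boundary is sufficiently regular and two hypotheses are imposed.

\smallskip\noindent
\textbf{(H2)-regularity.} \emph{The operator $I-\Delta:H^2_N\to L^2$ is an isomorphism.}

\smallskip\noindent
\textbf{(H2)-approx.} \emph{The space $C^2(\overline\Omega)\cap H^2_N$ is dense in $H^2_N$.}

\smallskip\noindent
We take ``sufficiently regular'' to mean that $\Gamma$ is Lipschitz with curvature bounded below almost everywhere. That is, for some $L\ge0$, at a.e.\ point $\eta$ is differentiable along $\Gamma$ and $\tau\cdot\partial_\tau\eta\ge-L|\tau|^2$ for all tangent vectors $\tau$. This includes $C^{1,1}$ domains, convex domains and Lipschitz polyhedra; see also Remark~\ref{rem:domain}.

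\begin{mydef}[Weak solution]\label{def:weak}
Let $q=\min\{5s/(s+3),2\}$. A triple $(n,c,u)$ is a weak solution of \eqref{system} in $(0,\infty)\times\Omega$ if the following hold for every $T>0$:
\begin{itemize}
\item $n\ge0$ and $0\le c\le\norm{c^0}_\infty$ a.e., and $\int n(t)=\int n^0$ for a.e.\ $t$;
\item $(n,c,u)\in L^\infty(0,\infty;L^s\times H^1\times H)$ and $\nabla c\in L^2(0,\infty;L^2)$;
\item $n\in L^{5s/3}(Q_T)$, $c\in L^2(0,T;H^2_N)$, $\nabla c\in L^4(Q_T)$ and $u\in L^2(0,T;V)$;
\item $\nabla n$ and $n\nabla c$ belong to $L^q(Q_T)$;
\item $n_t\in L^{10/9}(0,T;(W^{1,10})')$, $c_t\in L^{5/3}(Q_T)$, $u_t\in L^{5/3}(0,T;(W^{1,5/2}_{0,\sigma})')$, and the initial conditions are attained;
\item the $c$-equation holds a.e., and for a.e.\ $t$, all $\phi\in W^{1,10}$ and all $\varphi\in W^{1,5/2}_{0,\sigma}$,
\[
\langle n_t,\phi\rangle=\int(nu-\nabla n+n\nabla c)\cdot\nabla\phi,\qquad
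\langle u_t,\varphi\rangle=\int(u\otimes u-\nabla u):\nabla\varphi+\int n\nabla\Phi\cdot\varphi .
\]
\end{itemize}
\end{mydef}

\begin{theorem}\label{thm:main}
Assume {\bf (H2)-regularity} and {\bf (H2)-approx.} Let $0\le n^0\in L^s$, $0\le c^0\in H^1\cap L^\infty$ and $u^0\in H$, and fix $0<\alpha<\sqrt{2/s}$. Then the scheme \eqref{scheme} below is solvable for all $m,k>0$ and all admissible starting values.

Let $m_j\to\infty$ and $k_j\to0$, and let the starting values satisfy \eqref{data}. Then every corresponding sequence $(n_j,c_j,u_j)$ of discrete solutions has a subsequence that converges to a weak solution $(n,c,u)$ of \eqref{system} in $(0,\infty)\times\Omega$. More precisely, for all $T>0$ and $1\le p<5s/3$,
\begin{equation}\label{conv}
n_j\to n\ \text{ in }L^p(Q_T),\qquad c_j\to c\ \text{ in }L^2(0,T;H^1),\qquad u_j\to u\ \text{ in }L^2(0,T;H).
\end{equation}
\end{theorem}

\begin{remark}\label{rem:domain}
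The curvature bound is not written out in \cite{BGP}. We use it, and {\bf (H2)-approx.}, only to prove inequality \eqref{hessian}. In \cite{BGP} that inequality is quoted from \cite{CG,GC} as a consequence of the two hypotheses. With the same quotation in place of Lemma~\ref{lem:hessian}, our proof makes no reference to curvature, so it covers every domain that the argument of \cite{BGP} covers. We make no independent claim about \eqref{hessian} when the curvature is unbounded below, as at the tip of a re-entrant cone.
\end{remark}

\subsection{The scheme}

For $m\ge0$ define $T_m(r)=G_m(r)=0$ if $r\le0$, and
\[
T_m(r)=\min\{r,m\},\qquad G_m(r)=\int_0^rT_m(\rho)\rho^{s-2}\,d\rho\qquad\text{if }r>0 .
\]
These are the truncations $T_0^m$ and $G_0^m$ of \cite{BGP}. Both vanish identically when $m=0$. Moreover $G_m\in C^1(\mathbb R)$, and $sG_m(r)=r^s$ on $[0,m]$. Since $T_m(\rho)/\rho$ is nonincreasing and at most $1$,
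\begin{equation}\label{TG}
T_m(r)^2r^{s-2}\le T_m(r)r^{s-1}\le sG_m(r)\le r^s\qquad(r>0).
\end{equation}

Call a triple $(n,z,u)$ \emph{admissible} if $0\le n\in L^2\cap L^s$, $\alpha\le z\in H^1\cap L^\infty$ and $u\in V$. For a time step $k>0$ write $\delta_tv^i=(v^i-v^{i-1})/k$, and put $z_\alpha=\max\{z,\alpha\}$. Given an admissible triple $(n^{i-1},z^{i-1},u^{i-1})$, the scheme of \cite{BGP} seeks $(n^i,z^i,u^i)\in H^2_N\times H^2_N\times V$ such that
\begin{equation}\label{scheme}
\left\{\ \begin{aligned}
&\delta_tn^i+u^i\cdot\nabla n^i-\Delta n^i+\nabla\cdot\bigl(2T_m(n^i)z^i_\alpha\nabla z^i\bigr)=0,\\
&\delta_tz^i+u^i\cdot\nabla z^i-\Delta z^i-\frac{|\nabla z^i|^2}{z^i_\alpha}
=-\frac s2G_m(n^i)\Bigl(z^i-\frac{\alpha^2}{z^i_\alpha}\Bigr),\\
&\delta_tu^i+u^{i-1}\cdot\nabla u^i-\Delta u^i+\nabla P^i=T_m(n^i)\nabla\Phi .
\end{aligned}\right.
\end{equation}
The first two equations hold a.e. The third holds in $V'$, and $P^i$ is recovered by de Rham's lemma. The discrete concentration is $c^i=(z^i)^2-\alpha^2$.

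Let $z^0=\sqrt{c^0+\alpha^2}$. As starting values we allow any admissible triples with
\begin{equation}\label{data}
(n^0_j,z^0_j,u^0_j)\to(n^0,z^0,u^0)\ \text{ in }L^s\times H^1\times H,\qquad \norm{z_j^0}_\infty\to\norm{z^0}_\infty .
\end{equation}
This includes the starting values of \cite{BGP}. One may simply take $n^0_j=\min\{n^0,j\}$, $z_j^0=z^0$ and any $u_j^0\in V$ tending to $u^0$ in $H$.

Given values $v_j^i$ computed with $(m,k)=(m_j,k_j)$, we denote by $v_j$, $\hat v_j$ and $\delta_tv_j$ the step functions equal to $v_j^i$, $v_j^{i-1}$ and $\delta_tv^i_j$ on $[(i-1)k_j,ik_j)$, $i\ge1$.

\section{Preliminary results}\label{sec:prelim}

The three lemmas of this section are known, and we prove them to keep the argument complete. The first is from \cite{CG}. Our proof combines the computation of \cite[Lemma 3.3]{W12} with the usual estimate of the boundary term \cite{Grisvard,JWZ}; compare \cite[Section 3]{LW}.

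\begin{lemma}\label{lem:hessian}
There are $C_1,C_2>0$, depending only on $\Omega$, such that for all $z\in H^2_N$ with $z\ge\alpha$, and with $g=|\nabla z|^2/z$,
\begin{equation}\label{hessian}
\norm{\Delta z}_2^2+\int g\,\Delta z\ge C_1\bigl(\norm{D^2z}_2^2+\norm g_2^2\bigr)-C_2\norm{\nabla z}_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho\in C^2(\overline\Omega)\cap H^2_N$. Differentiating $\nabla\rho\cdot\eta=0$ in the tangent direction $\nabla\rho$ gives $(D^2\rho\,\nabla\rho)\cdot\eta\le L|\nabla\rho|^2$ a.e.\ on $\Gamma$. Hence, for every $\eps>0$,
\[
\norm{D^2\rho}_2^2-\norm{\Delta\rho}_2^2=\int_\Gamma(D^2\rho\,\nabla\rho-\Delta\rho\,\nabla\rho)\cdot\eta
\le L\int_\Gamma|\nabla\rho|^2\le\eps\norm{D^2\rho}_2^2+C_\eps\norm{\nabla\rho}_2^2 .
\]
The equality is the divergence theorem, extended from smooth functions to $C^2(\overline\Omega)$ by density, and the last step is the trace inequality. By {\bf (H2)-approx.}, the inequality between the outer terms also holds for $z$.

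Put $B=\nabla z\otimes\nabla z/z$ and $A=D^2z-B$, so that $|B|=\operatorname{tr}B=g$. The field $g\nabla z\in W^{1,6/5}$ is tangent to $\Gamma$. Integrating its divergence gives
\[
0=\int\bigl(g\,\Delta z+2D^2z:B-g^2\bigr)=\int\bigl(g\operatorname{tr}A+2A:B+2g^2\bigr).
\]
The first form says that $\norm A_2^2=\norm{D^2z}_2^2+\int g\,\Delta z$. The second gives $2\norm g_2\le(\sqrt3+2)\norm A_2$, so $\norm g_2\le2\norm A_2$ and $\norm{D^2z}_2\le3\norm A_2$. The left side of \eqref{hessian} therefore equals
\[
\norm A_2^2+\norm{\Delta z}_2^2-\norm{D^2z}_2^2\ge\tfrac1{13}\bigl(\norm{D^2z}_2^2+\norm g_2^2\bigr)-\eps\norm{D^2z}_2^2-C_\eps\norm{\nabla z}_2^2 .
\]
Take $\eps=1/26$.
\end{proof}

\begin{lemma}\label{lem:max}
Let $\kappa>0$, $u\in V$ and $v\in H^2_N$. If $\kappa v+u\cdot\nabla v-\Delta v\ge0$ a.e.\ on $\{v<0\}$, then $v\ge0$.
\end{lemma}

\begin{proof}
Testing by $w=\min\{v,0\}$ gives $\kappa\norm w_2^2+\norm{\nabla w}_2^2\le0$.
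\end{proof}

The last lemma is a variant of the compactness theorem of Dreher and J\"ungel \cite{DJ}.

\begin{lemma}\label{lem:compact}
Let $X\subset B\subset Y$ be Banach spaces, with the first embedding compact, the second continuous, and $Y$ reflexive. Let $k_j\to0$, $1<r<\infty$, and $v_j^0\to v^0$ in $Y$. Suppose that, for every $T$, the step functions $v_j$ are bounded in $L^1(0,T;X)$ and $\delta_tv_j$ are bounded in $L^r(0,T;Y)$. Then there is $v$ with $v(0)=v^0$ such that, along a subsequence and for every $T$,
\[
v_j\to v\ \text{ in }L^1(0,T;B),\qquad \delta_tv_j\rightharpoonup v_t\ \text{ in }L^r(0,T;Y).
\]
The affine interpolants $\tilde v_j(t)=v_j^0+\int_0^t\delta_tv_j$ converge to $v$ in $C([0,T];Y)$.
\end{lemma}

\begin{proof}
A given jump of $v_j$ lies between $t$ and $t+\tau$ only for $t$ in a set of measure at most $\tau$. Thus
\[
\norm{v_j(\cdot+\tau)-v_j}_{L^1(0,T-\tau;Y)}\le\tau\norm{\delta_tv_j}_{L^1(0,T+k_j;Y)}\le C\tau .
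\]
By Simon's theorem \cite[Theorem 5]{Simon}, a bounded subset of $L^1(0,T;X)$ on which the left side tends to zero uniformly as $\tau\to0$ is relatively compact in $L^1(0,T;B)$. A diagonal argument gives the first convergence.

By H\"older's inequality, the $\tilde v_j$ are equicontinuous in $Y$ and $\norm{\tilde v_j-v_j}_{L^\infty(0,T;Y)}\le Ck_j^{1-1/r}$. So $\tilde v_j\to v$ in $L^1(0,T;Y)$, and then uniformly by equicontinuity. The remaining claims follow from $\tilde v_j(0)=v_j^0$ and $\partial_t\tilde v_j=\delta_tv_j$.
\end{proof}

\section{Uniform $(m,k)$-estimates and the energy inequality}\label{sec:energy}

In this section $m\ge0$ and $k>0$ are arbitrary, and $(n,z,u)$ is any solution of one step of \eqref{scheme} with admissible previous values $(\hat n,\hat z,\hat u)$. We put $c=z^2-\alpha^2$ and $\hat c=\hat z^2-\alpha^2$. If $z\ge\alpha$, multiplication by $2z$ shows that the second equation of \eqref{scheme} is equivalent to
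\begin{equation}\label{ceq}
\frac2k\,z(z-\hat z)+u\cdot\nabla c-\Delta c+sG_m(n)\,c=0 .
\end{equation}

\begin{lemma}\label{lem:basic}
We have $n\ge0$, $\int n=\int\hat n$, $\alpha\le z\le\norm{\hat z}_\infty$ and $\delta_t\norm c_2^2+2\norm{\nabla c}_2^2\le0$. In particular, $(n,z,u)$ is admissible.
\end{lemma}

\begin{proof}
On $\{n<0\}$ the chemotaxis term vanishes. On $\{z<\alpha\}$ the right side of the $z$-equation is nonnegative. So Lemma~\ref{lem:max}, with $\kappa=1/k$, applies to $n$ and to $z-\alpha$. Integrating the $n$-equation gives $\int n=\int\hat n$.

Since $2z(z-\hat z)\ge c-\hat c$, equation \eqref{ceq} yields $\delta_tc+u\cdot\nabla c-\Delta c\le0$. Lemma~\ref{lem:max} applied to $\norm{\hat c}_\infty-c$ gives the upper bound, and testing by $c\ge0$ gives the last inequality.
\end{proof}

From now on we write
\[
y=n^{s/2},\qquad h=T_m(n)\,n^{s/2-1}\quad(h=0\text{ where }n=0).
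\]
By \eqref{TG}, $h^2\le sG_m(n)$.

\begin{lemma}[Energy inequality]\label{lem:energy}
Let $\int\hat n\le M$ and $\norm{\hat z}_\infty\le M$. There are $K,\gamma,C>0$, depending only on $\Omega,\Phi,s,\alpha$ and $M$, such that $y\in H^1$ and
\begin{equation}\label{energy}
\delta_tE+\gamma D\le C,
\end{equation}
where
\begin{align*}
E&=\frac{1}{4(s-1)}\norm y_2^2+\frac12\norm{\nabla z}_2^2+K\norm u_2^2,\\
D&=\norm y_{H^1}^2+\norm{h\nabla z}_2^2+\norm z_{H^2}^2+\norm{\nabla z}_4^4+\norm{\nabla u}_2^2 .
\end{align*}
\end{lemma}

\begin{proof}
\emph{Step 1. The cells.} For $0<\eps<1$ put $y_\eps=(n+\eps)^{s/2}$ and $h_\eps=T_m(n)(n+\eps)^{s/2-1}$. Test the $n$-equation by $\frac{s}{4(s-1)}(n+\eps)^{s-1}$. The convective term vanishes, and convexity of $r\mapsto r^s$ gives
\[
\frac{\delta_t\norm{y_\eps}_2^2}{4(s-1)}+\frac1s\norm{\nabla y_\eps}_2^2\le\int z\,h_\eps\nabla y_\eps\cdot\nabla z .
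\]
As $n\in H^2\subset L^\infty$, the functions $h_\eps\le(n+1)^{s/2}$ are bounded uniformly in $\eps$, and they tend to $h$ pointwise. So the inequality bounds $\nabla y_\eps$ in $L^2$ as $\eps\to0$. Hence $y\in H^1$ and $\nabla y_\eps\rightharpoonup\nabla y$, and by lower semicontinuity
\begin{equation}\label{en-n}
\frac{\delta_t\norm{y}_2^2}{4(s-1)}+\frac1s\norm{\nabla y}_2^2\le\int z\,h\nabla y\cdot\nabla z .
\end{equation}
Letting $\eps\to0$ in $h_\eps\nabla y_\eps=\frac s2T_m(n)(n+\eps)^{s-2}\nabla n$ also shows that $h\nabla y=\frac s2\nabla G_m(n)$.

\smallskip
\emph{Step 2. The chemical.} Test the $z$-equation by $-\Delta z$, and let $g=|\nabla z|^2/z$. The right side becomes
\begin{align*}
\frac s2\int G_m(n)\Bigl(z-\frac{\alpha^2}z\Bigr)\Delta z
&=-\int\Bigl(z-\frac{\alpha^2}z\Bigr)h\nabla y\cdot\nabla z-\frac s2\int G_m(n)\Bigl(1+\frac{\alpha^2}{z^2}\Bigr)|\nabla z|^2\\
&\le-\int z\,h\nabla y\cdot\nabla z+\frac{\alpha^2}2\norm{\nabla y}_2^2-\frac12\norm{h\nabla z}_2^2 .
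\end{align*}
Here we used $h^2\le sG_m(n)$ and $2z^{-1}h\nabla y\cdot\nabla z\le|\nabla y|^2+z^{-2}h^2|\nabla z|^2$. The convective term satisfies
\[
\int(u\cdot\nabla z)\Delta z=-\int(\nabla z\otimes\nabla z):\nabla u\le M\norm g_2\norm{\nabla u}_2 .
\]
On adding \eqref{en-n}, the integrals of $zh\nabla y\cdot\nabla z$ cancel, and \eqref{hessian} gives
\begin{multline}\label{en-nz}
\delta_t\Bigl(\frac{\norm y_2^2}{4(s-1)}+\frac{\norm{\nabla z}_2^2}2\Bigr)+\Bigl(\frac1s-\frac{\alpha^2}2\Bigr)\norm{\nabla y}_2^2+\frac12\norm{h\nabla z}_2^2+C_1\bigl(\norm{D^2z}_2^2+\norm g_2^2\bigr)\\
\le C_2\norm{\nabla z}_2^2+M\norm g_2\norm{\nabla u}_2\le\frac{C_1}2\norm g_2^2+C_3\bigl(1+\norm{\nabla u}_2^2\bigr).
\end{multline}
The last step uses $\norm{\nabla z}_2^2\le M|\Omega|^{1/2}\norm g_2$. The coefficient of $\norm{\nabla y}_2^2$ is positive because $\alpha^2<2/s$.

\smallskip
\emph{Step 3. The fluid.} Testing the $u$-equation by $2u$ and using $V\subset L^6$, we get
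\[
\delta_t\norm u_2^2+\norm{\nabla u}_2^2\le C\norm n_{6/5}^2 .
\]
Add $K=C_3+1$ times this to \eqref{en-nz}. Since $\norm z_{H^1}^2+\norm{\nabla z}_4^4\le C(1+\norm g_2^2)$, there is $\gamma>0$ with
\[
\delta_tE+2\gamma D\le C\bigl(1+\norm y_2^2+\norm n_{6/5}^2\bigr).
\]
Finally, $\norm n_1\le M$ and $\norm n_{3s}^s=\norm y_6^2\le CD$. Interpolation between $L^1$ and $L^{3s}$ gives
\[
\norm y_2^2=\norm n_s^s\le CD^{\frac{3s-3}{3s-1}},\qquad \norm n_{6/5}^2\le CD^{\frac1{3s-1}} .
\]
Both exponents are less than $1$, so Young's inequality yields \eqref{energy}.
\end{proof}

\section{Solvability of the time discrete scheme}\label{sec:exist}

\begin{prop}\label{prop:exist}
For all $m,k>0$ and all admissible previous values $(\hat n,\hat z,\hat u)$, one step of \eqref{scheme} has a solution.
\end{prop}

\begin{proof}
\emph{Step 1. The homotopy.} For $\kappa>0$ and $f\in L^2$, the weak Neumann solution of $\kappa v-\Delta v=f$ satisfies $v-\Delta v=f+(1-\kappa)v$. By {\bf (H2)-regularity}, $(\kappa-\Delta)^{-1}$ is therefore bounded from $L^2$ to $H^2_N$, and compact from $L^2$ to $W^{1,4}$.

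Let $X=W^{1,4}\times W^{1,4}$. Given $\lambda\in[0,1]$ and $(\bar n,\bar c)\in X$, define successively $u\in V$ (by Lax-Milgram) and $c,n\in H^2_N$ by
\begin{align*}
\tfrac1k(u-\lambda\hat u)+\lambda\hat u\cdot\nabla u-\Delta u&=T_{\lambda m}(\bar n)\nabla\Phi\quad\text{in }V',\\
\tfrac2k\,c-\Delta c&=\tfrac2k\bigl(\hat z\sqrt{\bar c_++\alpha^2}-\alpha^2\bigr)-u\cdot\nabla\bar c-sG_{\lambda m}(\bar n)\,\bar c,\\
\tfrac1k\,n-\Delta n&=\tfrac1k\,\hat n-u\cdot\nabla\bar n-\nabla\cdot\bigl(T_{\lambda m}(\bar n)\nabla c\bigr),
\end{align*}
where $\bar c_+=\max\{\bar c,0\}$. Set $S_\lambda(\bar n,\bar c)=(n,c)$. Note that $W^{1,4}\subset L^\infty$ and
\begin{equation}\label{div}
\bigl|\nabla\cdot(T_{\lambda m}(\bar n)\nabla c)\bigr|\le|\nabla\bar n||\nabla c|+m|\Delta c| .
\end{equation}
So the last two right sides are bounded in $L^2$ on bounded subsets of $[0,1]\times X$. The functions $u\in V$ and $c\in H^2$ depend continuously on $(\lambda,\bar n,\bar c)$. The last right side is then continuous in the sense of distributions, hence weakly in $L^2$. By compactness of the resolvent, $S:[0,1]\times X\to X$ is continuous and compact.

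\smallskip
\emph{Step 2. Bounds for the fixed points.} Let $(n,c)=S_\lambda(n,c)$. On $\{c<0\}$,
\[
\tfrac2k\,c+u\cdot\nabla c-\Delta c=\tfrac2k\,\alpha(\hat z-\alpha)-sG_{\lambda m}(n)\,c\ge0,
\]
so $c\ge0$ by Lemma~\ref{lem:max}. Then $z=\sqrt{c+\alpha^2}\in H^2_N$, and the equation for $c$ is \eqref{ceq} with $\lambda m$ in place of $m$. Hence $(n,z,u)$ \emph{solves the scheme itself}, with truncation level $\lambda m$ and previous values $(\hat n,\hat z,\lambda\hat u)$.

By Lemmas~\ref{lem:basic} and~\ref{lem:energy}, the norms $\norm n_1$, $\norm u_V$ and $\norm z_{H^2}$ are bounded independently of $\lambda$, and so is $\norm c_{H^2}$. The $n$-equation, \eqref{div} and the compactness of $H^2\subset W^{1,3}$ now give
\[
\norm n_{H^2}\le C+C\bigl(\norm u_6+\norm{\nabla c}_6\bigr)\norm{\nabla n}_3\le\tfrac12\norm n_{H^2}+C\bigl(1+\norm n_1\bigr).
\]
Thus the fixed points of all the maps $S_\lambda$ lie in one open ball $B_R\subset X$ centered at $0$.

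\smallskip
\emph{Step 3. Conclusion.} For $\lambda=0$ the truncations and $u$ vanish, so
\[
\norm{S_0(\bar n,\bar c)}_X\le C\bigl(1+\norm{(\bar n,\bar c)}_X^{1/2}\bigr).
\]
After enlarging $R$, we have $S_0(\overline{B_R})\subset B_R$, and the Leray-Schauder degree $\deg(I-S_0,B_R,0)$ equals $1$. By homotopy invariance \cite[\S8]{Deimling}, the same holds for $S_1$. So $S_1$ has a fixed point, which solves \eqref{scheme} by Step 2.
\end{proof}

Solutions are admissible by Lemma~\ref{lem:basic}, so the step can be repeated. This proves the first assertion of Theorem~\ref{thm:main}.

\section{Energy estimates and passage to the limit as $(m,k)\to(\infty,0)$}\label{sec:limit}

Let $(n_j,z_j,u_j)$ be discrete solutions as in Theorem~\ref{thm:main}, and let $T>0$ be arbitrary. All bounds below are uniform in $j$.

\subsection{Energy and flux estimates}

By \eqref{data} and Lemma~\ref{lem:basic}, a single $M$ serves in Lemma~\ref{lem:energy} for all $i$ and $j$. Poincar\'e's inequality gives $\beta E\le\gamma D$ for some $\beta>0$, so \eqref{energy} implies $(1+\beta k)E^i\le E^{i-1}+Ck$. By induction, and by summing \eqref{energy},
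\[
E^i\le\max\{E^0,C/\beta\},\qquad \gamma k\sum_{l=1}^iD^l\le E^0+Cik .
\]
Together with Lemma~\ref{lem:basic}, this bounds
\begin{equation}\label{bounds}
\begin{gathered}
(n_j,z_j,u_j)\ \text{ in }L^\infty\bigl(0,\infty;L^s\times(H^1\cap L^\infty)\times H\bigr),\qquad \nabla c_j\ \text{ in }L^2(0,\infty;L^2),\\
(y_j,z_j,u_j)\ \text{ in }L^2(0,T;H^1\times H^2_N\times V),\\
\nabla z_j\ \text{ in }L^4(Q_T),\qquad h_j\nabla z_j\ \text{ in }L^2(Q_T).
\end{gathered}
\end{equation}
Applying $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)\subset L^{10/3}(Q_T)$ to $u_j$ and $y_j$, we also bound
\begin{equation}\label{bounds2}
u_j\ \text{ in }L^{10/3}(Q_T),\qquad n_j\ \text{ in }L^{5s/3}(Q_T).
\end{equation}

We claim that
\begin{equation}\label{flux}
\nabla n_j\ \text{ and }\ T_{m_j}(n_j)\nabla c_j\ \text{ are bounded in }L^q(Q_T).
\end{equation}
If $s\le2$, write
\[
\nabla n_j=\tfrac2s\,n_j^{1-s/2}\,\nabla y_j,\qquad T_{m_j}(n_j)\nabla c_j=2z_j\,n_j^{1-s/2}\,h_j\nabla z_j,
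\]
and use H\"older's inequality with $\frac3{5s}(1-\frac s2)+\frac12=\frac1q$. If $s>2$, then $q=2$ and $T_{m_j}(n_j)\le1+h_j$, which bounds the second flux. Testing the $n$-equation by $2n^i$ gives $\delta_t\norm{n^i}_2^2+\norm{\nabla n^i}_2^2\le\norm{T_m(n^i)\nabla c^i}_2^2$, and summation bounds the first.

\subsection{Compactness}

For $\phi\in W^{1,10}$ and $\varphi\in W^{1,10}_{0,\sigma}$, the scheme reads
\begin{equation}\label{steps}
\begin{aligned}
\langle\delta_tn_j,\phi\rangle&=\int\bigl(n_ju_j-\nabla n_j+T_{m_j}(n_j)\nabla c_j\bigr)\cdot\nabla\phi,\\
\delta_tz_j&=\Delta z_j+\frac{|\nabla z_j|^2}{z_j}-u_j\cdot\nabla z_j-\frac s2G_{m_j}(n_j)\Bigl(z_j-\frac{\alpha^2}{z_j}\Bigr),\\
\langle\delta_tu_j,\varphi\rangle&=\int(u_j\otimes\hat u_j-\nabla u_j):\nabla\varphi+\int T_{m_j}(n_j)\nabla\Phi\cdot\varphi .
\end{aligned}
\end{equation}
By \eqref{bounds}--\eqref{flux}, each term multiplying $\nabla\phi$, $\nabla\varphi$ or $\varphi$ is bounded in $L^{10/9}(Q_T)$. For $u_j\otimes\hat u_j$, use the bounds for $u_j$ in $L^2(0,T;L^6)$ and for $\hat u_j$ in $L^\infty(0,T;L^2)$. In view of \eqref{TG}, each term of the second line is bounded in $L^{5/3}(Q_T)$. So Lemma~\ref{lem:compact} applies with the following choices:
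\[
\begin{array}{c|cccc}
 &X&B&Y&r\\ \hline
n_j&W^{1,q}&L^q&(W^{1,10})'&10/9\\
z_j&H^2&H^1&L^{5/3}&5/3\\
u_j&V&H&(W^{1,10}_{0,\sigma})'&10/9
\end{array}
\]
Along a subsequence we obtain limits $n,z,u$ with initial values $n^0,z^0,u^0$, and the left sides of \eqref{steps} converge weakly to $n_t,z_t,u_t$. Moreover $\hat u_j\to u$ in $L^1(0,T;H)$, because $\hat u_j=u_j(\cdot-k_j)$ for $t\ge k_j$ and $k_j\norm{u_j^0}_2\to0$. After a further extraction,
\[
(n_j,z_j,\nabla z_j,u_j,\hat u_j)\to(n,z,\nabla z,u,u)\quad\text{a.e. in }(0,\infty)\times\Omega .
\]
Since $m_j\to\infty$, also $T_{m_j}(n_j)\to n$ and $sG_{m_j}(n_j)\to n^s$ a.e.

\subsection{The limit is a weak solution}

Put $c=z^2-\alpha^2$. A sequence that converges a.e.\ and is bounded in $L^p(Q_T)$, $1<p<\infty$, converges weakly in $L^p(Q_T)$ and strongly for every smaller exponent. This gives \eqref{conv} and identifies the limit of every nonlinear term in \eqref{steps}. The linear terms converge weakly.

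The first line of \eqref{steps} thus becomes the $n$-equation of Definition~\ref{def:weak}. The third becomes the $u$-equation. Since $u\otimes u$, $\nabla u$ and $n$ lie in $L^{5/3}(Q_T)$, it extends by density to $\varphi\in W^{1,5/2}_{0,\sigma}$ and gives the required regularity of $u_t$. The second line becomes
\[
z_t=\Delta z+\frac{|\nabla z|^2}z-u\cdot\nabla z-\frac12n^s\Bigl(z-\frac{\alpha^2}z\Bigr)\quad\text{in }L^{5/3}(Q_T).
\]
As $z$ is bounded, we may multiply by $2z$ and obtain $c_t+u\cdot\nabla c=\Delta c-n^sc$ in $L^{5/3}(Q_T)$, with $c(0)=c^0$.

The bounds \eqref{bounds}--\eqref{flux} pass to the limit by lower semicontinuity. They give the remaining regularity in Definition~\ref{def:weak}, because $\nabla c=2z\nabla z$ and $D^2c=2zD^2z+2\nabla z\otimes\nabla z$. Finally, Lemma~\ref{lem:basic} and \eqref{data} yield $n\ge0$, $\int n(t)=\int n^0$ and $0\le c\le\norm{c^0}_\infty$. This completes the proof of Theorem~\ref{thm:main}.\qed

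\end{document}
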